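\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate,1]{label=\textup{(\roman*)},ref=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cfrak}{\mathfrak c}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\cat}{{}^\frown}

\title[Van Douwen's problem for $p$-compact groups]
{Van Douwen's problem for $p$-compact groups is independent of ZFC}
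\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22A05, 54H11, 03E35; Secondary 54A20, 54D20, 54D80, 43A46}
\keywords{$p$-compact group, countably compact power, convergent sequence,
Kronecker set, Kat\v etov order, proper forcing}

\begin{document}

\begin{abstract}
We show that it is consistent with ZFC that every infinite Hausdorff
topological group whose $\cfrak$-th power is countably compact contains an
infinite compact metrizable subgroup.  In the model, for every free
ultrafilter $p$, every infinite $p$-compact group has a nontrivial convergent
sequence.  Hence the existence of an infinite $p$-compact group without such
sequences is independent of ZFC.  This answers a question of Hru\v s\'ak,
van Mill, Ramos-Garc\'{\i}a, and Shelah in the negative.  The proof introduces
a proper forcing after which the circle group is still spanned by Kronecker
sets from the ground model, while every free ultrafilter is Kat\v etov above
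the filters that these sets define.
\end{abstract}

\maketitle

\section{Introduction}

Every infinite compact group has a nontrivial convergent sequence.  Hajnal
and Juh\'asz showed under the Continuum Hypothesis that an infinite countably
compact group need not have one \cite{HJ}.  In 1980 van Douwen asked for such
a group in ZFC, having proved that a Boolean example yields two countably
compact groups whose product is not countably compact \cite{vD}.  His problem
was solved four decades later by Hru\v s\'ak, van Mill, Ramos-Garc\'{\i}a, and
Shelah \cite{HvMRS}.  Recently Trianon Fraga and Rodrigues obtained such a
topology, again in ZFC, on each torsion-free Abelian group of size $\cfrak$,
and thereby settled Wallace's problem on cancellative semigroups \cite{TR}.

In both constructions the ultrafilter along which a sequence accumulates
depends on the sequence.  Following Bernstein \cite{Be}, a space is
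\emph{$p$-compact}, for a free ultrafilter $p$ on $\omega$, if all its
sequences have limits along the one ultrafilter $p$.  This is the productive
form of countable compactness: by a theorem of Ginsburg and Saks, all powers
of a Hausdorff space are countably compact if and only if the space is
$p$-compact for some $p$ \cite{GS}.  The corresponding form of van Douwen's
problem was raised in \cite[Section~5]{HvMRS} and again in
\cite[Question~4.3]{BT}:

\begin{quote}
Does ZFC prove that, for some free ultrafilter $p$, there is an infinite
Hausdorff $p$-compact group without nontrivial convergent sequences?
\end{quote}

When $p$ is selective, Garc\'{\i}a-Ferreira, Tomita, and Watson constructed
such a group \cite{GTW}.  For selective $p$ there are also an example given by
an iterated ultrapower \cite[Section~3]{HvMRS} and torsion-free examples
\cite{BRT}.  In ZFC, Rodrigues, Szeptycki, and Tomita constructed an infinite
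Boolean group $G$ without nontrivial convergent sequences such that $G^\omega$
is countably compact \cite{RST}.  The problems of van Douwen and Wallace had
also been solved from selective ultrafilters before they were solved in ZFC,
so one might expect the extra hypothesis to be removable once more.  We show
that it is not.

\begin{theorem}\label{thm:main}
If ZFC is consistent, then so is ZFC together with $\cfrak=\aleph_2$ and the
following statement: every infinite Hausdorff topological group $G$ such that
$G^{\cfrak}$ is countably compact contains an infinite compact metrizable
subgroup.
\end{theorem}

The group $G$ is not assumed to be Abelian, and its cardinality and weight are
arbitrary.  Together with \cite{GTW}, the theorem settles the question above.

\begin{corollary}\label{cor:independent}
The existence of an infinite Hausdorff group that has no nontrivial convergent
sequences and is $p$-compact for some free ultrafilter $p$ is independent of
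ZFC.
\end{corollary}

The model is a proper forcing extension of a model of GCH with two properties.
First, the circle group and the groups $\Z(q)^\omega$, for $q$ prime, are
spanned by $\aleph_1$ compact sets coded in the ground model, all finite unions
of which are Kronecker sets.  Certain discontinuous characters of these groups
are then pointwise limits of continuous ones along ground-model filters.
Second, every ground-model filter is Kat\v etov below every free ultrafilter,
so these limits can be taken along any free ultrafilter.
Section~\ref{sec:preliminaries} derives the theorem from the two properties.

Each property has predecessors.  Models in which all free ultrafilters lie
Kat\v etov above certain prescribed filters were built by Shelah \cite{Sh},
Cancino-Manr\'{\i}quez \cite{Ca}, and Cancino-Manr\'{\i}quez and Zapletal
\cite{CZ}.  Hamel bases that are unions of $\aleph_1<\cfrak$ compact sets were
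obtained by Ciesielski and Pawlikowski in the Sacks model \cite{CP} and by
Schilhan for other tree forcings \cite{Sc}.  The difficulty is to have both
properties at once; Silver reals, for example, destroy the first.  Our way of
prescribing a generic function on long intervals is inspired by \cite{Sh} and
by Chodounsk\'y and Guzm\'an \cite{CG}, and the pigeonhole argument on
$\omega_2$ by \cite{KvMM}.  The triangular form of our conditions, and the use
of the least coordinate on which a real depends, come from the theory of
iterated Sacks forcing \cite{BL,CP}.

\section{Preliminaries and the topological reduction}\label{sec:preliminaries}

Topological groups are Hausdorff and filters are proper.  We write $\|t\|$ for
the distance from $t\in\T=\R/\Z$ to $0$, and we identify a real number with
its class in $\T$ when convenient.  A filter $\F$ on a countable set $X$ is
\emph{Kat\v etov below} an ultrafilter $p$ on $\omega$ if there is
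$x:\omega\to X$ such that $x^{-1}[B]\in p$ for every $B\in\F$.

A countably compact group is precompact and meets every nonempty $G_\delta$
subset of its completion \cite{CR}.  In the Abelian case its topology is
therefore induced by its continuous characters, and these separate points from
closed subgroups.

\begin{lemma}\label{lem:metrizable}
Let $H$ be a countably compact Abelian group and $Y\subseteq H$.  If the
continuous characters of $H$ have only countably many restrictions to $Y$,
then $\overline{\langle Y\rangle}$ is compact and metrizable.
\end{lemma}

\begin{proof}
The restriction of a continuous character to $\overline{\langle Y\rangle}$ is
determined by its restriction to $Y$.  Thus $\overline{\langle Y\rangle}$
embeds in $\T^\omega$.  It is countably compact, hence compact.
\end{proof}

Throughout, $q$ is either $0$ or a prime.  We attach to $q$ a ring $\Lambda$,
a countable group $A$, its compact dual $K$, and a closed subgroup $\T_q$ of
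$\T$:
\[
\begin{array}{lllll}
 q=0: & \Lambda=\Z, & A=\Z, & K=\T, & \T_q=\T;\\[1mm]
 q\text{ prime}: & \Lambda=\Z(q), & A=\Z(q)^{(\omega)}, & K=\Z(q)^\omega,
 & \T_q=\frac1q\Z/\Z.
\end{array}
\]
The pairing $\langle a,w\rangle\in\T_q$ is $aw$ in the first case and
$\frac1q\sum_i a(i)w(i)$ in the second.  For prime $q$, let $\delta_n\in K$ be
the $n$th unit vector.

A compact set $E\subseteq K$ is a \emph{Kronecker set} if the functions
$\langle a,\cdot\rangle$, for $a\in A$, are uniformly dense in $C(E,\T_q)$;
see \cite[Chapter~5]{Ru}.  Such a set is zero-dimensional, since for $q=0$ it
contains no torsion point.  For compact $E\subseteq K$ and $l\geq1$, let
$N_l(E)$ be the closed subgroup generated by $E$ if $q$ is prime, and let
\[
 N_l(E)=\Bigl\{w\in\T: l!\,w=\sum_{i<l}\lambda_ib_i
 \text{ for some }b_i\in E\cup\{0\},\ \lambda_i\in\Z,\ |\lambda_i|\leq l\Bigr\}
\]
if $q=0$.  These sets are compact, and $N(E)=\bigcup_lN_l(E)$ is a subgroup of
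$K$.  It is \emph{saturated}, meaning that $\lambda w\in N(E)$ and
$0\neq\lambda\in\Lambda$ imply $w\in N(E)$.

\begin{definition}\label{def:basis}
A \emph{Kronecker basis} for $K$ is a family $(P_\alpha)_{\alpha<\omega_1}$ of
pairwise disjoint, possibly empty, compact subsets of $K$ such that, with
$\mathcal E$ denoting the collection of their finite unions,
\begin{enumerate}
\item every $E\in\mathcal E$ is a Kronecker set;
\item\label{item:spans} $K=\bigcup_{E\in\mathcal E}N(E)$;
\item if $q$ is prime, then $P_n=\{\delta_n\}$ for $n<\omega$.
\end{enumerate}
\end{definition}

Fix such a basis, and let $U$ be a relatively clopen subset of some
$P_\alpha$.  Its indicator function $1_U$ is continuous on each
$E\in\mathcal E$.  If $q$ is prime, let $\F(U)$ be the filter on $A$ generated
by the sets
\[
 X(E)=\{a\in A:\langle a,b\rangle=1_U(b)/q\text{ for all }b\in E\}
 \qquad(E\in\mathcal E).
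\]
If $q=0$ and $n\geq1$, let $\F(U,n)$ be the filter on $\Z$ generated by the
sets
\[
 X(E,l,\varepsilon)=\Bigl\{l!\,a: a\in\Z\text{ and }
 \Bigl\|ab-\frac{1_U(b)}{n\cdot l!}\Bigr\|<\varepsilon
 \text{ for all }b\in E\Bigr\},
\]
where $E\in\mathcal E$, $l\geq1$, and $\varepsilon>0$ is rational.  All these
sets are nonempty because $E$ is a Kronecker set.  They form filter bases: in
the second case $X(E',l',\varepsilon')\subseteq X(E,l,\varepsilon)$ when
$E\subseteq E'$, $l\leq l'$, and $\varepsilon'\leq\varepsilon\,l!/l'!$.  We
call $\F(U)$ and $\F(U,n)$ the \emph{coordinate filters} of the basis.

\begin{proposition}\label{prop:reduction}
Suppose that, for each $q$, the group $K$ has a Kronecker basis whose
coordinate filters are Kat\v etov below every free ultrafilter.  Then every
infinite topological group $G$ with $G^{\cfrak}$ countably compact contains an
infinite compact metrizable subgroup.
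\end{proposition}

\begin{proof}
Let $H$ be a closed subgroup of $G$ and $\kappa:A\to H$ a homomorphism.  The
sequence $k\mapsto(\kappa(x(k)))_{x\in A^\omega}$ has a cluster point in
$H^{A^\omega}$, and so has a $p$-limit for some free ultrafilter $p$.  Thus
$p\text{-}\lim_k\kappa(x(k))$ exists in $H$ for every $x:\omega\to A$.  Taking
$x$ to witness that a coordinate filter $\F$ is Kat\v etov below $p$, we get
\begin{equation}\label{eq:cluster}
 \bigcap_{B\in\F}\overline{\kappa[B]}\neq\varnothing
 \qquad\text{for every coordinate filter $\F$ on $A$}.
\end{equation}

\emph{Case 1: $G$ has an element $g$ of infinite order.}  Take $q=0$,
$H=\overline{\langle g\rangle}$, and $\kappa(a)=ag$.  If $\chi(g)$ is a torsion
point for every continuous character $\chi$ of $H$, apply
Lemma~\ref{lem:metrizable} to $Y=\{g\}$.  Otherwise fix $\chi_0$ such that
$w_0=\chi_0(g)$ has infinite order.

For each $w\in\T$ fix a representation $l!\,w=\sum_i\lambda_ib_i$ with distinct
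points $b_i$ of some $E\in\mathcal E$.  The representation of $w_0$ has a
nonzero coefficient.  Choose a relatively clopen subset $U$ of some $P_\alpha$
that contains the corresponding point and no other point of this
representation.  Put
\[
 \varphi(w)=\frac1{l!}\sum_i\lambda_i1_U(b_i)\in\Q,
\]
so that $\varphi(w_0)\neq0$.  If $a'$ belongs to the generator
$X(E,l,\varepsilon)$ of $\F(U,n)$, then
$\|a'w-\varphi(w)/n\|\leq\varepsilon\sum_i|\lambda_i|$.  Hence a point $y_n$
supplied by \eqref{eq:cluster} for $\F(U,n)$ satisfies
\[
 \chi(y_n)=\varphi(\chi(g))/n+\Z
\]
for every continuous character $\chi$.  The set $Y=\{y_n:n\geq1\}$ is infinite,
as $\chi_0$ shows, and the restriction of $\chi$ to $Y$ is determined by the
rational number $\varphi(\chi(g))$.  Lemma~\ref{lem:metrizable} applies.

\emph{Case 2: $G$ is a torsion group.}  The elements of infinite order in the
completion of $G$ form a $G_\delta$ set that misses $G$, so there are none.
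Compact torsion groups are locally finite by Zelmanov's theorem \cite{Ze}, and
every infinite locally finite group has an infinite Abelian subgroup
\cite{HK}.  Thus $G$ has an infinite Abelian subgroup.  It has finite exponent,
since compact Abelian torsion groups do \cite[Theorem~25.9]{HR}.  Consequently
$G$ has an infinite closed Abelian subgroup $H$ of some prime exponent $q$.

Recursively choose $g_n\in H$ and continuous characters $\chi_n$ of $H$ with
$\chi_n(g_n)=1/q$ and $\chi_m(g_n)=0$ for $m\neq n$.  To do so, take a nonzero
$g_n$ in the finite-index subgroup $\bigcap_{i<n}\ker\chi_i$.  It lies outside
the finite group $\langle g_i:i<n\rangle$, so a continuous character vanishes
on that group but not at $g_n$; let $\chi_n$ be a suitable multiple of it.

Put $\kappa(a)=\sum_ia(i)g_i$.  For each continuous character $\chi$ there is
$w_\chi\in K$ with $\chi(\kappa(a))=\langle a,w_\chi\rangle$, and
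$w_{\chi_m}=\delta_m$.  Let $y_n$ be supplied by \eqref{eq:cluster} for
$\F(\{\delta_n\})$.  Then $\chi_m(y_n)\neq0$ exactly when $m=n$, so
$Y=\{y_n:n\in\omega\}$ is infinite.  Given $\chi$, take $E\in\mathcal E$ with
$w_\chi\in N(E)$.  For all but finitely many $n$ we have $\delta_n\notin E$.
For these $n$ the generator $X(E)$ of $\F(\{\delta_n\})$ annihilates $E$, hence
$w_\chi$, and therefore $\chi(y_n)=0$.  Again Lemma~\ref{lem:metrizable}
applies.
\end{proof}

\section{Adjoining points to a Kronecker set}

Points $w_0,\ldots,w_{m-1}$ of $K$ are \emph{independent modulo} a subgroup $N$
if $\sum_i\lambda_iw_i\notin N$ for every nonzero $(\lambda_i)\in\Lambda^m$.
The next lemma is classical in substance; the description of the characters of
$C(E,\T)$ in its proof goes back to Varopoulos (see \cite{Va}).

\begin{lemma}\label{lem:adjoin}
If $E$ is a Kronecker set and $w_0,\ldots,w_{m-1}$ are independent modulo
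$N(E)$, then $E\cup\{w_0,\ldots,w_{m-1}\}$ is a Kronecker set.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ let $A_\varepsilon$ be the set of $a\in A$ such that
$\|\langle a,b\rangle\|<\varepsilon$ for all $b\in E$, and put
\[
 \Gamma=\bigcap_{\varepsilon>0}
 \overline{\{(\langle a,w_i\rangle)_{i<m}:a\in A_\varepsilon\}}.
\]
This is a closed subgroup of $\T_q^m$.  It suffices to prove $\Gamma=\T_q^m$,
for then an approximation on $E$ can be corrected at the points $w_i$ by adding
a member of $A_\varepsilon$.

Otherwise some nonzero $(\lambda_i)\in\Lambda^m$ annihilates $\Gamma$.  Put
$w=\sum_i\lambda_iw_i$.  By compactness,
\begin{equation}\label{eq:continuity}
 \lim_{\varepsilon\to0}\ \sup_{a\in A_\varepsilon}\|\langle a,w\rangle\|=0.
\end{equation}
We reach a contradiction by showing that $w\in N(E)$.  For prime $q$,
\eqref{eq:continuity} says that every $a$ annihilating $E$ annihilates $w$, so
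$w$ is in the closed subgroup generated by $E$.

Let $q=0$.  By \eqref{eq:continuity} and the Kronecker property, the assignment
$\langle a,\cdot\rangle\mapsto aw$ extends to a continuous character $\chi$ of
$C(E,\T)$.  A continuous character of a real Banach space is a continuous
linear functional taken modulo $1$.  So there is a finite signed measure $\mu$
on $E$ with $\chi(f+\Z)=\int f\,d\mu+\Z$ for $f\in C(E,\R)$.  It follows that
$\mu$ takes integer values on clopen sets, and hence on singletons.  Each
$b\in E$ has a clopen neighborhood $W$ with $|\mu|(W\setminus\{b\})<1$, and by
integrality $\mu$ agrees with a point mass at $b$ on the clopen subsets of $W$.
By compactness, $\mu$ consists of finitely many integer masses $n_i$ at points
$b_i\in E$.  The inclusion $E\to\T$ lifts continuously to $\R$, since
$0\notin E$.  Evaluating $\chi$ at this inclusion gives
$w=\sum_in_ib_i\in N(E)$.
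\end{proof}

\section{The forcing}\label{sec:forcing}

From now on the ground model $V$ satisfies GCH.  Partition $\omega_2$ into
$\aleph_2$ sets of size $\aleph_2$.  For $\xi<\omega_2$ let $h(\xi)$ be the
least element of the piece containing $\xi$.  The ordinals $h(\xi)$ are called
\emph{heads}, and all other $\xi<\omega_2$ are \emph{followers}.  Assign to
each head $\zeta$ a filter $\F_\zeta$ on $\omega$ in such a way that every
filter is assigned $\aleph_2$ times.

The forcing adds a function $x_\xi:\omega\to\omega$ for each follower $\xi$.  A
condition cuts a final segment of $\omega$ into finite cells, and permits us to
prescribe the values of finitely many $x_\xi$ on each cell.  Some cells of each
level must be left without any prescription.  The freedom on those cells is
what makes both fusion and the construction of Kronecker sets possible.

A \emph{letter} is either a head $\zeta$ or a pair $(\xi,v)$, where $\xi$ is a
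follower and $v\in\omega$.  The pairs are called \emph{value letters}.  The
\emph{position} of a letter is $\zeta$ or $\xi$, respectively, and its head is
the image of its position under $h$.  A letter is \emph{over} $S$ if its
position belongs to $S$.  An \emph{alphabet} is a finite set of letters that
contains the head of each of its members.

A \emph{support} is a pair $(S,c)$, where $S\subseteq\omega_2$ is countable,
$h[S]\subseteq S$, and $c$ assigns a set $c(\xi,\eta)\in\F_\zeta$ to each
unordered pair of distinct followers $\xi,\eta\in S$ with a common head
$\zeta$.  A \emph{pattern} for $(S,c)$ is a finite set $\pi$ of letters over
$S$, with distinct positions, such that
\begin{itemize}
\item if a head $\zeta$ belongs to $\pi$, then no value letter of $\pi$ has
head $\zeta$;
\item if $(\xi,v)$ and $(\eta,v')$ are distinct members of $\pi$ with the same
head, then $v\in c(\xi,\eta)$ or $v'\in c(\xi,\eta)$.
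\end{itemize}
For $\gamma\leq\omega_2$, let $\pi^{<\gamma}$ be the set of letters of $\pi$
with position less than $\gamma$.  We apply this notation pointwise to
pattern-valued functions and to sequences of such functions.

\begin{definition}\label{def:condition}
A \emph{condition} $r$ consists of the following data.
\begin{enumerate}
\item A support $(S,c)$ and alphabets $L_0\subseteq L_1\subseteq\cdots$ whose
union is the set of all letters over $S$.  We write $\Pi_j$ for the set of
patterns contained in $L_j$.
\item \emph{Cut points} $m_0<m_1<\cdots$ in $\omega$ and, for each \emph{level}
$j\in\omega$, a partition $\I_j$ of $[m_j,m_{j+1})$ into $R_j$ nonempty
\emph{cells}, where
\begin{equation}\label{eq:growth}
 R_0\geq|\Pi_0|,\qquad R_{j+1}\geq2R_j^2\,|\Pi_{j+1}|^2.
\end{equation}
A \emph{command} of level $j$ is a surjection $\I_j\to\Pi_j$.  Let $C_j$ be the
finite set of these commands, and let $\Omega=\prod_jC_j$ with the product
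topology.  For $u\in\Omega$ and $k\in z\in\I_j$, write $u(k)=u_j(z)$.
\item For each follower $\xi\in S$, a continuous map
$\Phi_\xi:\Omega\to\omega^\omega$ such that
\begin{enumerate}[label=\textup{(C\arabic*)},ref=\textup{(C\arabic*)}]
\item\label{C1} $\Phi_\xi(u)$ depends only on $u^{<\xi+1}$;
\item\label{C2} if $k\geq m_0$ and $(\xi,v)\in u(k)$, then $\Phi_\xi(u)(k)=v$.
\end{enumerate}
\end{enumerate}
\end{definition}

We add the superscript $r$ to these objects when necessary.  The restriction of
$k\mapsto u(k)$ to $[m_0,m)$ is denoted by $u\restriction m$.

\begin{definition}\label{def:morphism}
Let $r$ and $s$ be conditions such that $S^r\subseteq S^s$, $c^r\subseteq c^s$,
and every cut point of $s$ is a cut point of $r$.  A \emph{morphism}
$e:s\to r$ is a map $e:\Omega^s\to\Omega^r$ such that
\begin{enumerate}[label=\textup{(M\arabic*)},ref=\textup{(M\arabic*)}]
\item\label{M1} for each $i$, $e(u)\restriction m^s_i$ depends only on
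$u\restriction m^s_i$;
\item\label{M2} for each $\gamma$, $e(u)^{<\gamma}$ depends only on
$u^{<\gamma}$;
\item\label{M3} for $k\geq m^s_0$, every value letter of $u(k)$ over $S^r$
belongs to $e(u)(k)$;
\item\label{M4} $\Phi^s_\xi=\Phi^r_\xi\circ e$ for every follower $\xi\in S^r$.
\end{enumerate}
The morphism is \emph{pure} if $S^s=S^r$.  The forcing $\PP$ is the set of
conditions, with $s\leq r$ if there is a morphism $s\to r$.
\end{definition}

Morphisms are continuous by \ref{M1}.  They are closed under composition, so
$\leq$ is a preorder.  We shall often construct a map $e$ satisfying
\ref{M1}--\ref{M3} and then use \ref{M4} to define $\Phi^s_\xi$ for
$\xi\in S^r$.  For these maps, \ref{C1} follows from \ref{M2} and \ref{C2}
follows from \ref{M3}.

Put $\Theta_n=\prod_{j\leq n}C_j$.  For $\theta\in\Theta_n$, the \emph{cone}
$r_\theta$ is obtained by deleting the levels $0,\ldots,n$ and using the maps
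$u\mapsto\Phi_\xi(\theta\cat u)$.  Then $u\mapsto\theta\cat u$ is a pure
morphism $r_\theta\to r$.

\begin{lemma}\label{lem:cones}
Let $e:s\to r$ be a morphism and $n\in\omega$.  The cones $r_\theta$, where
$\theta\in\Theta^r_n$ is an initial segment of a member of $e[\Omega^s]$, form
a predense set below $s$.
\end{lemma}

\begin{proof}
Let $d:t\to s$ be a morphism.  Take $i$ with $m^t_{i+1}\geq m^r_{n+1}$ and any
$\sigma\in\Theta^t_i$.  By \ref{M1}, all sequences $e(d(\sigma\cat u))$ begin
with the same $\theta\in\Theta^r_n$.  Deleting this initial segment gives a
morphism $t_\sigma\to r_\theta$.
\end{proof}

All our morphisms will be built from one operation.  Let $L$ be an alphabet,
and let $\pi\subseteq L$ and $\rho$ be patterns.  Define
\[
 \pi\oplus_L\rho=\{\text{value letters of }\pi\}\cup
 \{\text{letters of $\rho$ whose head is not in }L\setminus\pi\}.
\]
The letters of the first set have their heads in $L\setminus\pi$, so
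$\pi\oplus_L\rho$ is a pattern.  Since $h(\xi)\leq\xi$,
\begin{equation}\label{eq:triangular}
 (\pi\oplus_L\rho)^{<\gamma}\text{ depends only on }\pi^{<\gamma}
 \text{ and }\rho^{<\gamma}.
\end{equation}
The \emph{blank pattern} of $L$ is the set of all heads in $L$.  If $\pi$ is
blank, then $\pi\oplus_L\rho=\rho$.

A command of level $j\geq1$ is \emph{ample} if it takes each value on at least
$2R_{j-1}|\Pi_j|$ cells.  Ample commands exist by \eqref{eq:growth}.

\begin{lemma}[Regrouping]\label{lem:regrouping}
Let $r$ be a condition, $\theta\in\Theta_n$, and $(S',c')$ a support extending
that of $r$.  There are a condition $s$ with support $(S',c')$ and a morphism
$e:s\to r$ such that every $e(u)$ begins with $\theta$ and is ample at all
levels above $n$.
\end{lemma}

\begin{proof}
Choose increasing alphabets $L'_i$ exhausting the letters over $S'$, and
numbers $R'_i$ satisfying \eqref{eq:growth} for these alphabets.  Let $L''_i$
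be the set of letters of $L'_i$ over $S^r$.  Choose $n<j_0<j_1<\cdots$ such
that $L''_i\subseteq L_{j_i}$ and $R'_i\leq R_{j_i-1}$.  If
$j_i\leq j<j_{i+1}$, then \eqref{eq:growth} allows us to label the cells of
$\I_j$ by pairs
\[
 (y,\rho)\in\{0,\ldots,R'_i-1\}\times\Pi_j
\]
so that each label is used at least $2R_{j-1}|\Pi_j|$ times.  Let $\rho_k$ be
the second entry of the label of the cell containing $k$.

The cut points of $s$ are the numbers $m_{j_i}$ and its alphabets are the
$L'_i$.  Its $y$th cell of level $i$ is the union of those cells of $r$, of
levels $j_i\leq j<j_{i+1}$, whose label has first entry $y$.  Below level
$j_0$, let $e(u)$ consist of $\theta$ followed by fixed ample commands.  For
$m_{j_i}\leq k<m_{j_{i+1}}$ put
\begin{equation}\label{eq:regrouping}
 e(u)(k)=(u(k)\cap L''_i)\oplus_{L''_i}\rho_k.
\end{equation}
The command $u_i$ is blank on some cell, say the $y$th, and $e(u)$ takes the
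value $\rho$ on every cell labeled $(y,\rho)$.  Thus \eqref{eq:regrouping}
defines ample commands.  Conditions \ref{M1} and \ref{M3} are immediate, and
\ref{M2} follows from \eqref{eq:triangular}.  Define $\Phi^s_\xi$ by \ref{M4}
for $\xi\in S^r$.  For the other followers in $S'$, let $\Phi^s_\xi(u)(k)=v$ if
$k\geq m^s_0$ and $(\xi,v)\in u(k)$, and let it be $0$ if no value is
prescribed in this way.
\end{proof}

Let $\mathcal G$ be $\PP$-generic over $V$.  For a follower $\xi$, put
$x_\xi(k)=v$ if some $r\in\mathcal G$ has $\xi\in S^r$ and
$\Phi^r_\xi(u)(k)=v$ for all $u\in\Omega^r$.  By \ref{M4}, compatible
conditions cannot give different values.  By Lemma~\ref{lem:regrouping}, the
conditions with $\xi\in S^r$ are dense.  By continuity, $\Phi^r_\xi(u)(k)$
depends on finitely many levels of $u$.  Lemma~\ref{lem:cones} therefore shows
that $x_\xi$ is a total function.  It also shows that if $r\in\mathcal G$,
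$k\in\omega$, and $J\subseteq S^r$ is a finite set of followers, then
\begin{equation}\label{eq:generic-values}
 \text{there is $u\in\Omega^r$ such that }x_\xi(k)=\Phi^r_\xi(u)(k)
 \text{ for all }\xi\in J.
\end{equation}

\section{Links and fusion}\label{sec:fusion}

The aim of this section is to prove that $\PP$ is proper.  To strengthen one
cone $r_\theta$ without losing the others, we merge several later levels into
level $n$.  Each of the other cones must then continue to obey its own command
of level $n$.  The following notion records the required data.

\begin{definition}
Let $r$ be a condition and $n<j$.  A \emph{link from $j$ to $n$} consists of a
map $\tau:\I_j\to\I_n$ and commands $u^\theta\in C_j$, one for each
$\theta=(\theta_0,\ldots,\theta_n)\in\Theta_n$, such that
\begin{enumerate}[label=\textup{(L\arabic*)},ref=\textup{(L\arabic*)}]
\item\label{L1} for $z\in\I_j$, every value letter of $\theta_n(\tau(z))$
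belongs to $u^\theta(z)$;
\item\label{L2} for each $\gamma$, $(u^\theta)^{<\gamma}$ depends only on
$\theta^{<\gamma}$.
\end{enumerate}
\end{definition}

Suppose that links $(\tau_j,(u^\theta_j)_\theta)$ from $j$ to $n$ are given for
$n<j\leq l$.  We \emph{absorb} them by deleting the levels $n+1,\ldots,l$ and
adding each of their cells $z\in\I_j$ to the cell $\tau_j(z)$.  The commands of
level $n$ are identified with the old ones.  By \ref{L1} and \ref{L2}, the map
\[
 \theta\cat u\longmapsto\theta\cat(u^\theta_{n+1},\ldots,u^\theta_l)\cat u
\]
satisfies \ref{M1}--\ref{M3}.  It thus defines a condition $r'$ and a pure
morphism $r'\to r$, and $r'_\theta\leq r_\theta$ for every $\theta\in\Theta_n$.

Given $\theta\in\Theta_n$ and $j>n$, a \emph{$\theta$-frame} for a function
$u:\I_j\to\Pi_j$ is a family of distinct cells $z_{y,\rho}\in\I_j$, indexed by
$(y,\rho)\in\I_n\times\Pi_j$, such that
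\[
 u(z_{y,\rho})=\theta_n(y)\oplus_{L_n}\rho.
\]
Since $\theta_n$ is blank on some cell, a function with a $\theta$-frame is
surjective, that is, a command.

\begin{lemma}\label{lem:frames}
Let $\theta\in\Theta_n$ and $j>n$.
\begin{enumerate}
\item\label{item:frame-exists} An ample command of level $j$ has a
$\theta$-frame avoiding any prescribed set of at most $R_n|\Pi_j|$ cells.
\item\label{item:link-exists} If $u\in C_j$ has a $\theta$-frame, then there is
a link from $j$ to $n$ with $u^\theta=u$.
\item\label{item:two-links} Suppose that $u,\bar u\in C_j$ have a common
$\theta$-frame and $u^{<\eta}=\bar u^{<\eta}$, where $\eta<\omega_2$.  Then
there are links $(\tau,(u^\sigma)_\sigma)$ and $(\tau,(\bar u^\sigma)_\sigma)$
from $j$ to $n$ such that $u^\theta=u$, $\bar u^\theta=\bar u$, and
$u^\sigma=\bar u^\sigma$ whenever $\sigma^{<\eta+1}\neq\theta^{<\eta+1}$.
\end{enumerate}
\end{lemma}

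\begin{proof}
A frame has $R_n|\Pi_j|$ cells, and an ample command takes each value at least
$2R_n|\Pi_j|$ times.  This gives \ref{item:frame-exists}.

For \ref{item:link-exists}, fix $y_0\in\I_n$ on which $\theta_n$ is blank.  Put
$(\tau(z),\rho_z)=(y,\rho)$ if $z=z_{y,\rho}$, and
$(\tau(z),\rho_z)=(y_0,u(z))$ if $z$ is outside the frame.  For
$\sigma\in\Theta_n$ define
\begin{equation}\label{eq:link}
 u^\sigma(z)=\sigma_n(\tau(z))\oplus_{L_n}\rho_z.
\end{equation}
The cells $z_{y,\rho}$ form a $\sigma$-frame for $u^\sigma$, so $u^\sigma$ is a
command.  Clearly $u^\theta=u$ and \ref{L1} holds, while \ref{L2} follows from
\eqref{eq:triangular}.

For \ref{item:two-links}, let $\bar\rho_z$ be defined from $\bar u$ in the same
way.  The map $\tau$ is unchanged and $\bar\rho_z^{<\eta}=\rho_z^{<\eta}$.
Define $\bar u^\sigma$ by \eqref{eq:link} with $\bar\rho_z$ in place of
$\rho_z$ if $\sigma^{<\eta+1}=\theta^{<\eta+1}$, and let
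$\bar u^\sigma=u^\sigma$ otherwise.  Only \ref{L2} needs to be checked.  Let
$\sigma$ and $\sigma'$ agree at positions below $\gamma$.  If $\gamma>\eta$,
the same clause of the definition applies to both.  If $\gamma\leq\eta$, then
$\bar\rho_z^{<\gamma}=\rho_z^{<\gamma}$.  In either case \eqref{eq:triangular}
shows that $\bar u^\sigma$ and $\bar u^{\sigma'}$ agree below $\gamma$.
\end{proof}

In particular, links from $j$ to $n$ always exist.  Call $e:s\to r$ an
\emph{$n$-morphism} if $s$ and $r$ have the same $m_j$ and $L_j$ for $j\leq n$
and the same $\I_j$ for $j<n$, and $e(u)\restriction m_n=u\restriction m_n$ for
all $u$.  Absorbing links to $n$ produces an $n$-morphism.

\begin{lemma}\label{lem:fusion-step}
Let $r$ be a condition, $n\in\omega$, and $D\subseteq\PP$ open and dense.
There is an $n$-morphism $s\to r$ such that $s_\theta\in D$ for every
$\theta\in\Theta^s_n$.
\end{lemma}

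\begin{proof}
Fix $\theta\in\Theta^r_n$.  Apply Lemma~\ref{lem:regrouping} and extend the
result into $D$.  This gives $t\in D$ and $d:t\to r$ such that every $d(u)$
begins with $\theta$ and is ample above level $n$.  After replacing $t$ by a
cone, we may assume that
\[
 L^r_n\subseteq L^t_0,\qquad R^t_0\geq2(R^r_n)^2|\Pi^t_0|^2,\qquad
 m^t_0=m^r_{l+1}\text{ for some }l>n.
\]
By \ref{M1}, there are fixed ample commands $u_{n+1},\ldots,u_l$ such that
\[
 d(u)=\theta\cat(u_{n+1},\ldots,u_l)\cat d'(u)\qquad(u\in\Omega^t),
\]
where $d'(u)$ denotes the part above level $l$.  By Lemma~\ref{lem:frames},
choose links from $j$ to $n$ with $u^\theta_j=u_j$ for $n<j\leq l$, and let
$r'$ be the result of absorbing them.

Let $s$ have the support of $t$.  Its levels are the levels $0,\ldots,n$ of
$r'$ followed by all levels of $t$; by the choice of $t$, the alphabets
increase and \eqref{eq:growth} holds.  For $\sigma\in\Theta_n$ and
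$u\in\Omega^t$ put
\[
 e(\sigma\cat u)=\sigma\cat(u^\sigma_{n+1},\ldots,u^\sigma_l)\cat d'(u).
\]
This map satisfies \ref{M1}--\ref{M3}, by \ref{L1}, \ref{L2}, and the same
properties of $d$.  Define $\Phi^s_\xi$ by \ref{M4} for $\xi\in S^r$, and put
$\Phi^s_\xi(\sigma\cat u)=\Phi^t_\xi(u)$ for followers
$\xi\in S^t\setminus S^r$.  The latter maps satisfy \ref{C1}, and they satisfy
\ref{C2} because $L^r_n$ has no letters at these positions.

Now $e$ is an $n$-morphism, $\Theta^s_n$ is identified with $\Theta^r_n$,
$s_\theta=t\in D$, and $s_\sigma\leq r_\sigma$ for every $\sigma$.  Since $D$
is open, we finish by repeating this step for each of the finitely many members
of $\Theta_n$.
\end{proof}

\begin{lemma}[Fusion]\label{lem:fusion}
For each $n$ let $e_n:r_{n+1}\to r_n$ be an $n$-morphism.  Suppose that every
letter over $\bigcup_nS^{r_n}$ belongs to some $L^{r_n}_n$.  Then there are a
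condition $s$ with $S^s=\bigcup_nS^{r_n}$ and $n$-morphisms $d_n:s\to r_n$ with
$d_n=e_n\circ d_{n+1}$.  In particular, $s_\theta\leq(r_{n+1})_\theta$ for all
$\theta\in\Theta^s_n=\Theta^{r_{n+1}}_n$.
\end{lemma}

\begin{proof}
Let the support of $s$ be the union of the supports, and let its level $n$ be
level $n$ of $r_{n+1}$.  Its first $i$ levels are then those of $r_i$, so
\eqref{eq:growth} holds and the alphabets increase.  They exhaust the letters
by hypothesis.

Let $u\in\Omega^s$ and $i>n$.  Extend the first $i$ commands of $u$ by a fixed
tail to a point $u^{(i)}$ of $\Omega^{r_i}$, and put
\[
 d_n(u)\restriction m^s_i
 =(e_n\circ\cdots\circ e_{i-1})(u^{(i)})\restriction m^s_i.
\]
By \ref{M1} the tail is irrelevant.  The definitions for $i$ and $i+1$ agree
because $e_i$ is an $i$-morphism.  Each instance of \ref{M1}--\ref{M3} for
$d_n$ can be checked on the restrictions to the numbers $m^s_i$, where it holds
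because the composite is a morphism.  Also $d_n=e_n\circ d_{n+1}$.  Hence
$\Phi^s_\xi=\Phi^{r_n}_\xi\circ d_n$ is the same for all $n$ with
$\xi\in S^{r_n}$, and this completes the definition of $s$.
\end{proof}

\begin{proposition}\label{prop:proper}
The forcing $\PP$ is proper.  Moreover, if $r$ forces $\dot w\in K$, then there
are $s\leq r$ and a continuous $f:\Omega^s\to K$ such that, for every morphism
$e:t\to s$, the condition $t$ forces that $\dot w$ belongs to the closure of
the ground-model set $f[e[\Omega^t]]$.
\end{proposition}

\begin{proof}
Let $M$ be a countable elementary submodel of a sufficiently large $H(\nu)$
containing $\PP$ and $r$, and let $D_0,D_1,\ldots$ be open dense sets belonging
to $M$.  Enumerate the letters in $M$.  Starting with $r_0=r$, use
Lemma~\ref{lem:fusion-step} in $M$ to choose $n$-morphisms $r_{n+1}\to r_n$
such that $(r_{n+1})_\theta\in D_n$ for all $\theta\in\Theta^{r_{n+1}}_n$.  By
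also absorbing finitely many links to $n+1$, we arrange that
$L^{r_{n+1}}_{n+1}$ contains those of the first $n$ letters of $M$ that are
over $S^{r_{n+1}}$.  Since each $S^{r_n}$ is a subset of $M$,
Lemma~\ref{lem:fusion} gives a lower bound $s$.  By Lemma~\ref{lem:cones}, each
$D_n\cap M$ is predense below $s$.  If the $D_n$ list all open dense sets in
$M$, then $s$ is $(M,\PP)$-generic.  This proves properness.

For the second assertion, take $\dot w\in M$, fix a compatible metric on $K$ in
$M$, and let $D_n$ consist of the conditions that force $\dot w$ to lie within
$2^{-n}$ of a specified point of $K\cap V$.  Each cone $s_\theta$, for
$\theta\in\Theta^s_n$, specifies such a point $w_\theta$.  Along any
$u\in\Omega^s$ these points converge to a limit $f(u)$, which is within
$2^{-n}$ of $w_\theta$ when $u$ begins with $\theta\in\Theta^s_n$.  So $f$ is
continuous.  By Lemma~\ref{lem:cones}, $t$ forces $\dot w$ to be within
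$2^{1-n}$ of $f[e[\Omega^t]]$ for every $n$.
\end{proof}

\section{Amalgamation and ultrafilters}\label{sec:amalgamation}

An \emph{isomorphism} between conditions $r^0$ and $r^1$ is an order
isomorphism $\iota:S^{r^0}\to S^{r^1}$ that commutes with $h$ and turns $r^0$
into $r^1$ by renaming positions.  In particular the two conditions have the
same cut points and cells.  By CH there are only $\aleph_1$ isomorphism types.
Isomorphic conditions are \emph{twins} if $\Delta=S^{r^0}\cap S^{r^1}$ is an
initial segment of both $S^{r^0}$ and $S^{r^1}$; then $\iota$ is the identity
on $\Delta$.

Any family of conditions indexed by $\omega_2$ has a subfamily of $\aleph_2$
pairwise twins.  Indeed, by CH we may assume that the conditions are isomorphic
and that the sets $S^r$ form a $\Delta$-system with root $\Delta$.  At most
$\aleph_1$ of the disjoint sets $S^r\setminus\Delta$ meet $\sup\Delta+1$.

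\begin{lemma}\label{lem:amalgamation}
Twins $r^0$ and $r^1$ have a common extension $s$, with morphisms
$e^0:s\to r^0$ and $e^1:s\to r^1$.  Moreover, either one of the following can
be arranged.
\begin{enumerate}
\item\label{item:followers} Let $\xi\in S^{r^0}\setminus\Delta$ be a follower
whose head $\zeta$ is in $\Delta$, and let $B\in\F_\zeta$.  Then for all
$u\in\Omega^s$ and $k\geq m^s_0$,
\[
 \zeta\notin u(k)\quad\Longrightarrow\quad
 \Phi^s_\xi(u)(k)\in B\ \text{ or }\ \Phi^s_{\iota(\xi)}(u)(k)\in B.
\]
\item\label{item:heads} Let $\zeta\in S^{r^0}\setminus\Delta$ be a head.  Then
for all $u\in\Omega^s$ and $k\geq m^s_0$,
\[
 \zeta\notin e^0(u)(k)\quad\text{or}\quad\iota(\zeta)\notin e^1(u)(k).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S'=S^{r^0}\cup S^{r^1}$, and let $c'$ extend $c^{r^0}\cup c^{r^1}$ by
giving the value $\omega$ to every new pair.  Carry out the construction of
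Lemma~\ref{lem:regrouping} for both twins simultaneously, using the same
$L'_i$, $R'_i$, and $j_i$, and using labels and initial commands that
correspond under $\iota$.  We obtain one sequence of levels for $s$, and two
maps $e^0,e^1$ satisfying \ref{M1}--\ref{M3}.  By \eqref{eq:regrouping} and
$h[\Delta]\subseteq\Delta$,
\begin{equation}\label{eq:root}
 e^0(u)(k)\text{ and }e^1(u)(k)\text{ have the same letters over }\Delta.
\end{equation}
As $\Delta$ is an initial segment of both $S^{r^0}$ and $S^{r^1}$, \ref{C1} and
\eqref{eq:root} give $\Phi^{r^0}_\eta\circ e^0=\Phi^{r^1}_\eta\circ e^1$ for
followers $\eta\in\Delta$.  Therefore \ref{M4} defines the maps $\Phi^s_\eta$
consistently, and $s$ is a common extension.

For \ref{item:followers}, set $c'(\xi,\iota(\xi))=B$ instead of $\omega$, and
choose $L'_0$ to contain $\zeta$.  For each $i$, choose $v_i\in B$ that belongs
to $c'(\xi,\eta)$ and to $c'(\iota(\xi),\eta)$ whenever $\eta$ is the position
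of a letter of $L'_i$ and the set in question is defined.  This is possible
because only finitely many members of $\F_\zeta$ are involved.  Take $j_i$ so
large that $(\xi,v_i)\in L^{r^0}_{j_i}$.

Now modify \eqref{eq:regrouping} at those $k$ of level $i$ for which
$\zeta\notin u(k)$.  If $u(k)$ has no letter at $\xi$, add $(\xi,v_i)$ to
$e^0(u)(k)$.  If it has no letter at $\iota(\xi)$, add $(\iota(\xi),v_i)$ to
$e^1(u)(k)$.  Since $\zeta\in L'_i\setminus u(k)$, all letters with head
$\zeta$ that were already present come from $u(k)$.  So the results are
patterns, by the choice of $v_i$.  Nothing changes where $u$ is blank, so we
still have commands.  Properties \ref{M1}, \ref{M3}, and \eqref{eq:root} are
unaffected, and \ref{M2} persists because $\zeta$ precedes $\xi$ and
$\iota(\xi)$.  Define $s$ from the modified maps.  If $\zeta\notin u(k)$, then
$e^0(u)(k)$ contains a letter $(\xi,v)$ and $e^1(u)(k)$ contains a letter
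$(\iota(\xi),v')$.  Either one of $v,v'$ equals $v_i$, or both letters belong
to the pattern $u(k)$.  In both cases one of $v,v'$ is in $B$, and \ref{C2}
gives the conclusion.

For \ref{item:heads}, return to the unmodified maps.  At each labeled level of
the twins, every label is used at least twice.  Color the cells with $0$ and
$1$ so that each label occurs in both colors.  Delete $\zeta$ from $e^0(u)(k)$
on cells of color $0$, and delete $\iota(\zeta)$ from $e^1(u)(k)$ on cells of
color $1$.  The cells of the other color still witness surjectivity.
Properties \ref{M1}--\ref{M3} and \eqref{eq:root} are unaffected, and we define
$s$ as before.
\end{proof}

\begin{corollary}\label{cor:cardinals}
The forcing $\PP$ preserves cardinals and forces $\cfrak=\aleph_2$.
\end{corollary}

\begin{proof}
It is proper, and it has the $\aleph_2$-chain condition because twins are
compatible.  Since $|\PP|=\aleph_2$, there are at most
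$\aleph_2^{\aleph_1}=\aleph_2$ nice names for reals.  For distinct followers
$\xi,\eta\in S^r$ there is a pattern $\{(\xi,v),(\eta,v')\}$ with $v\neq v'$,
so some cone of $r$ forces $\dot x_\xi\neq\dot x_\eta$.  Hence the functions
$x_\xi$ are distinct.
\end{proof}

\begin{proposition}\label{prop:katetov}
Let $\F\in V$ be a filter on $\omega$.  In $V[\mathcal G]$, for every free
ultrafilter $p$ there is a follower $\xi$ such that $x_\xi^{-1}[B]\in p$ for
all $B\in\F$.
\end{proposition}

\begin{proof}
Suppose that $r$ forces $\dot p$ to be a counterexample.  Fix a head $\zeta$
with $\F_\zeta=\F$.  For each follower $\xi$ with head $\zeta$, choose
$r^\xi\leq r$ and $B^\xi\in\F$ such that $\xi\in S^{r^\xi}$ and $r^\xi$ forces
$\dot x_\xi^{-1}[B^\xi]\notin\dot p$.  By CH there are distinct
$\xi=\xi_\zeta$ and $\eta=\eta_\zeta$ such that $r^\xi$ and $r^\eta$ are twins,
$\iota(\xi)=\eta$, and $B^\xi=B^\eta$.  Call this set $B_\zeta$.  Here
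$\zeta\in\Delta$ and $\xi\notin\Delta$.  Let $s^\zeta$ be the common extension
given by Lemma~\ref{lem:amalgamation}\ref{item:followers} for $B_\zeta$.

There are $\aleph_2$ heads $\zeta$ with $\F_\zeta=\F$.  So we can find two of
them, $\zeta\neq\zeta'$, such that $s^\zeta$ and $s^{\zeta'}$ are twins and the
isomorphism sends $\zeta$ to $\zeta'$.  Let $t$, $e^0$, and $e^1$ be given by
Lemma~\ref{lem:amalgamation}\ref{item:heads}.

Let $u\in\Omega^t$ and $k\geq m^t_0$.  If $\zeta\notin e^0(u)(k)$, then the
choice of $s^\zeta$ and \ref{M4} show that $\Phi^t_{\xi_\zeta}(u)(k)$ or
$\Phi^t_{\eta_\zeta}(u)(k)$ belongs to $B_\zeta$.  Otherwise
$\zeta'\notin e^1(u)(k)$, and the same holds with $\zeta'$ in place of $\zeta$.
By \eqref{eq:generic-values}, $t$ forces that the four sets
\[
 \dot x_{\xi_\zeta}^{-1}[B_\zeta],\quad
 \dot x_{\eta_\zeta}^{-1}[B_\zeta],\quad
 \dot x_{\xi_{\zeta'}}^{-1}[B_{\zeta'}],\quad
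 \dot x_{\eta_{\zeta'}}^{-1}[B_{\zeta'}]
\]
cover $[m^t_0,\infty)$.  It also forces that none of them belongs to the free
ultrafilter $\dot p$, which is impossible.
\end{proof}

\section{Kronecker bases from the ground model}\label{sec:bases}

Fix $q$ and work in $V$.  In view of Proposition~\ref{prop:proper}, we must
show that a continuous map $f:\Omega^r\to K$, after passing to a stronger
condition, takes its values in the span of a Kronecker set that is compatible
with those already chosen.

Let $N$ be a saturated $\sigma$-compact subgroup of $K$.  Say that $f$ is
\emph{$\gamma$-determined modulo $N$} if $f(u)-f(\bar u)\in N$ whenever
$u^{<\gamma}=\bar u^{<\gamma}$.  The pair $(r,f)$ is \emph{$\gamma$-minimal} if
$f(u)$ depends only on $u^{<\gamma}$, and there are no $\eta<\gamma$ and pure
morphism $e:s\to r$ such that $f\circ e$ is $\eta$-determined modulo $N$.  By
\ref{M2}, this property passes from $(r,f)$ to $(s,f\circ e)$ for every pure
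$e:s\to r$.

\begin{lemma}\label{lem:minimal}
For every continuous $f:\Omega^r\to K$ there are a pure morphism $e:s\to r$, an
ordinal $\gamma\leq\omega_2$, and a continuous $f':\Omega^s\to K$ such that
$(s,f')$ is $\gamma$-minimal and $f'-f\circ e$ takes its values in $N$.
\end{lemma}

\begin{proof}
Every map is $\omega_2$-determined.  Let $\gamma$ be least such that $f\circ e$
is $\gamma$-determined modulo $N$ for some pure $e:s\to r$.  At each level of
$s$, choose one command in each class of commands that agree below $\gamma$.
Let $\tilde u$ be obtained from $u\in\Omega^s$ by replacing every command with
its representative, and put $f'(u)=f(e(\tilde u))$.
\end{proof}

The next lemma is where the cells without prescriptions are used in an
essential way.

\begin{lemma}\label{lem:independence}
Let $(r,f)$ be $\gamma$-minimal, where $\gamma>0$.  Let $n\in\omega$, and let
$\Theta'\subseteq\Theta_n$ contain exactly one sequence for each possible value
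of $\theta^{<\gamma}$.  Then there are links from $j$ to $n$, for all $j>n$,
such that the points
\[
 w_\theta=f\bigl(\theta\cat(u^\theta_{n+1},u^\theta_{n+2},\ldots)\bigr)
 \qquad(\theta\in\Theta')
\]
are independent modulo $N$.
\end{lemma}

\begin{proof}
The sequences of links form a product of nonempty finite sets, on which each
$w_\theta$ depends continuously.  Suppose that the lemma fails.  Since $N$ is
$\sigma$-compact, the Baire category theorem gives $l\geq n$, links from $j$ to
$n$ for $n<j\leq l$, and a nonzero $(\lambda_\sigma)\in\Lambda^{\Theta'}$ such
that
\begin{equation}\label{eq:relation}
 \sum_{\sigma\in\Theta'}\lambda_\sigma w_\sigma\in N
\end{equation}
for every choice of the remaining links.  Fix $\theta\in\Theta'$ with
$\lambda_\theta\neq0$, and put
$\theta^+=\theta\cat(u^\theta_{n+1},\ldots,u^\theta_l)$.  As $\Theta'$ is
finite and $\gamma>0$, there is $\eta<\gamma$ such that
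$\sigma^{<\eta+1}\neq\theta^{<\eta+1}$ for all
$\sigma\in\Theta'\setminus\{\theta\}$.

\begin{claim}
If $u,\bar u\in\Omega^r$ begin with $\theta^+$, are ample above level $l$, and
satisfy $u^{<\eta}=\bar u^{<\eta}$, then $f(u)-f(\bar u)\in N$.
\end{claim}

\begin{proof}[Proof of the claim]
For $j>l$, use Lemma~\ref{lem:frames}\ref{item:frame-exists} to choose disjoint
$\theta$-frames for $u_j$ and for $\bar u_j$.  Let $u'_j$ agree with $u_j$ on
the first frame and with $\bar u_j$ elsewhere.  Then $u'_j$ shares one frame
with $u_j$ and one with $\bar u_j$, and the three commands agree below $\eta$.
Put $u'=\theta^+\cat(u'_j)_{j>l}$.

Apply Lemma~\ref{lem:frames}\ref{item:two-links} to $u_j$ and $u'_j$ for every
$j>l$.  We get two choices of the remaining links.  They give the same
$w_\sigma$ for $\sigma\in\Theta'\setminus\{\theta\}$, whereas $w_\theta=f(u)$
for the first and $w_\theta=f(u')$ for the second.  Subtracting the two
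instances of \eqref{eq:relation} yields $\lambda_\theta(f(u)-f(u'))\in N$.
Since $N$ is saturated, $f(u)-f(u')\in N$.  In the same way
$f(u')-f(\bar u)\in N$.
\end{proof}

Lemma~\ref{lem:regrouping}, applied to $\theta^+$ and the support of $r$, gives
a pure morphism $e$ whose values begin with $\theta^+$ and are ample above
level $l$.  By the claim and \ref{M2}, $f\circ e$ is $\eta$-determined modulo
$N$.  This contradicts $\gamma$-minimality.
\end{proof}

\begin{lemma}\label{lem:one-step}
Let $E_0\subseteq E_1\subseteq\cdots$ be Kronecker sets, and let
$f:\Omega^r\to K$ be continuous.  There are a compact set $P\subseteq K$ and a
pure morphism $e:s\to r$ such that
\begin{enumerate}
\item\label{item:still-kronecker} for every $i$, the set $P$ is disjoint from
$E_i$ and $E_i\cup P$ is a Kronecker set;
\item\label{item:captured} $f[e[\Omega^s]]\subseteq N_l(E_i\cup P)$ for some
$i$ and $l$.
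\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=\bigcup_iN(E_i)$.  In place of \ref{item:captured} it is enough to get
$f[e[\Omega^s]]\subseteq N+(P\cup\{0\})$.  Indeed, the latter set is covered by
the countably many compact sets $N_l(E_i\cup P)$, so by the Baire category
theorem \ref{item:captured} holds on some cone of $s$.  By
Lemma~\ref{lem:minimal} we may therefore assume that $(r,f)$ is
$\gamma$-minimal.

If $\gamma=0$, then $f$ has a constant value $w$.  Take $P=\varnothing$ if
$w\in N$.  Otherwise take $P=\{w\}$ and use Lemma~\ref{lem:adjoin}.

Let $\gamma>0$.  Fix a countable dense subset of each $C(E_i,\T_q)$, and list
the pairs $(i,g)$, with $g$ in the $i$th of these sets, as
$(i_n,g_n)_{n\in\omega}$ so that each occurs infinitely often.  Let $Y_n$ be a
finite $2^{-n}$-dense subset of $\T_q$.  Starting with $(r_0,f_0)=(r,f)$, we
construct pure $n$-morphisms $e_n:r_{n+1}\to r_n$ and put
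$f_{n+1}=f_n\circ e_n$.

At step $n$, apply Lemma~\ref{lem:independence} to $(r_n,f_n)$.  The formula in
that lemma defines $w_\theta$ for all $\theta\in\Theta_n$, and by \ref{L2} this
point depends only on $\theta^{<\gamma}$.  Consider the finitely many functions
$\beta:\Theta_n\to Y_n$ for which $\beta(\theta)$ depends only on
$\theta^{<\gamma}$.  For each of them, Lemma~\ref{lem:adjoin} gives
$a_{n,\beta}\in A$ such that
\begin{equation}\label{eq:old-part}
 \|\langle a_{n,\beta},b\rangle-g_n(b)\|<2^{-n}\qquad(b\in E_{i_n})
\end{equation}
and $\|\langle a_{n,\beta},w_\theta\rangle-\beta(\theta)\|<2^{-n}$ for all
$\theta\in\Theta_n$.  Let $r_{n+1}$ be obtained by absorbing a finite initial
part of the chosen sequence of links.  If this part is long enough, the
continuity of $f_n$ ensures that
\begin{equation}\label{eq:new-part}
 \|\langle a_{n,\beta},f_{n+1}(\theta\cat u)\rangle-\beta(\theta)\|<2^{-n}
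\end{equation}
for all $\beta$, all $\theta\in\Theta_n$, and all tails $u$.

Absorption only deletes levels, so $L^{r_n}_n\supseteq L^r_n$ and
Lemma~\ref{lem:fusion} applies.  Let $s$ and $d_n$ be given by that lemma, and
put $e=d_0$, $f^*=f\circ e$, and $P=f^*[\Omega^s]$.  Since
$f^*=f_{n+1}\circ d_{n+1}$ and $d_{n+1}$ is an $(n+1)$-morphism,
\eqref{eq:new-part} holds with $f^*$ in place of $f_{n+1}$.

Let $g\in C(E_i,\T_q)$, $g'\in C(P,\T_q)$, and $\varepsilon>0$.  Choose $n$
such that $i_n=i$, $2^{-n}<\varepsilon$, the function $g_n$ is within
$\varepsilon$ of $g$, and $g'\circ f^*$ varies by less than $\varepsilon$ on
the sequences beginning with any given $\theta\in\Theta^s_n$.  Fix a tail
$u^0$.  The value $g'(f^*(\theta\cat u^0))$ depends only on $\theta^{<\gamma}$,
so one of the functions $\beta$ of step $n$ approximates it within
$\varepsilon$ for every $\theta$.  By \eqref{eq:old-part} and
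\eqref{eq:new-part}, $\langle a_{n,\beta},\cdot\rangle$ is within
$3\varepsilon$ of $g$ on $E_i$ and of $g'$ on $P$.  Taking for $g$ and $g'$ two
different constants shows that $P\cap E_i=\varnothing$.  The general case shows
that $E_i\cup P$ is a Kronecker set.
\end{proof}

\begin{proposition}\label{prop:basis}
In $V[\mathcal G]$, the group $K$ has a Kronecker basis each of whose
coordinate filters is generated by a filter from $V$.
\end{proposition}

\begin{proof}
Work first in $V$.  By CH there are $\aleph_1$ isomorphism types of pairs
$(r,f)$ with $f:\Omega^r\to K$ continuous.  List representatives as
$(r^\alpha,f^\alpha)$ for $\omega\leq\alpha<\omega_1$.  For $n<\omega$ let
$P_n=\{\delta_n\}$ if $q$ is prime and $P_n=\varnothing$ if $q=0$.  At stage
$\alpha\geq\omega$, enumerate the earlier sets in order type $\omega$, and let
$E_i$ be the union of the first $i$ of them.  Let $P_\alpha$ be given by
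Lemma~\ref{lem:one-step} for $(r^\alpha,f^\alpha)$.  A relatively clopen subset
of a Kronecker set is a Kronecker set.  So the $P_\alpha$ are pairwise disjoint
and all their finite unions are Kronecker sets.

In $V[\mathcal G]$, consider the closures $\overline{P_\alpha}$.  They are at
positive distance from one another, so they are disjoint.  Let $E$ be a finite
union of the $P_\alpha$.  By compactness, every relatively clopen subset of
$\overline E$ is the closure of a relatively clopen subset of $E$ that belongs
to $V$.  Hence the extensions of ground-model locally constant functions are
dense in $C(\overline E,\T_q)$, and $\overline E$ is a Kronecker set.  A
ground-model continuous function has the same maximum on $E$ as its extension
has on $\overline E$.  Therefore the generating sets of a coordinate filter are
the same whether they are computed in $V$ or in $V[\mathcal G]$.

It remains to verify Definition~\ref{def:basis}\ref{item:spans}.  Let $r$ force
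$\dot w\in K$, and take $s\leq r$ and $f$ from Proposition~\ref{prop:proper}.
The pair $(s,f)$ is isomorphic to some $(r^\alpha,f^\alpha)$, and pure
morphisms can be transported along an isomorphism.  So there are a morphism
$e:t\to s$, a finite union $E$ of the sets constructed, and $l\geq1$ such that
$f[e[\Omega^t]]\subseteq N_l(E)$.  The set $N_l(\overline E)$ of the extension
is closed and contains the set $N_l(E)$ of the ground model.  Thus $t$ forces
$\dot w\in N_l(\overline E)$.
\end{proof}

\section{The model}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ satisfy GCH and let $\mathcal G$ be $\PP$-generic over $V$.  By
Corollary~\ref{cor:cardinals}, $\cfrak=\aleph_2$ in $V[\mathcal G]$.  For each
$q$, Proposition~\ref{prop:basis} provides a Kronecker basis whose coordinate
filters are generated by ground-model filters on $A$.  Identify $A$ with
$\omega$ by a bijection in $V$.  By Proposition~\ref{prop:katetov}, these
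filters are Kat\v etov below every free ultrafilter of $V[\mathcal G]$.
Proposition~\ref{prop:reduction}, applied in $V[\mathcal G]$, completes the
proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:independent}]
Under CH there is a selective ultrafilter, and then such a group exists
\cite{GTW}.  On the other hand, every power of a $p$-compact group is
$p$-compact and hence countably compact.  So in the model of
Theorem~\ref{thm:main} an infinite $p$-compact group contains an infinite
compact metrizable space, and with it a nontrivial convergent sequence.
\end{proof}

\section{Further consequences and concluding remarks}

For each free ultrafilter $p$, the Hausdorff iterated ultrapower
$\mathsf{Ult}_p^{\omega_1}([\omega]^{<\omega})$ of the countable Boolean group
is an infinite $p$-compact group \cite[Section~3]{HvMRS}.  It is shown there
that this group has no nontrivial convergent sequences when $p$ is selective,
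and that it does have them for some $p$.  In our model the second behavior is
the only one.

\begin{corollary}
It is consistent that $\mathsf{Ult}_p^{\omega_1}([\omega]^{<\omega})$ contains
an infinite compact metrizable subgroup for every free ultrafilter $p$.
\end{corollary}

Van Douwen used the absence of convergent sequences to find subgroups whose
product is not countably compact.  In our model no passage to subgroups is
needed.

\begin{corollary}
It is consistent that no infinite topological group without nontrivial
convergent sequences has a countably compact $\cfrak$-th power.
\end{corollary}

Thus the ZFC theorems of \cite{HvMRS} and \cite{TR} cannot be strengthened to
make the $\cfrak$-th power countably compact, whatever the underlying group.

We end with the limits of Theorem~\ref{thm:main}.  The group structure is
necessary, since $\beta\omega$ is compact and has no nontrivial convergent
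sequences.  The exponent $\cfrak=\aleph_2$ cannot be lowered to $\aleph_0$, by
the ZFC example of \cite{RST}.  Our argument uses limits of $\aleph_2$
sequences along a common ultrafilter, and it does not decide the intermediate
exponent $\aleph_1$.

\begin{thebibliography}{99}

\bibitem{BL}
J.~E. Baumgartner and R.~Laver, \emph{Iterated perfect-set forcing}, Ann. Math.
Logic \textbf{17} (1979), 271--288.

\bibitem{BRT}
M.~K. Bellini, V.~O. Rodrigues, and A.~H. Tomita, \emph{On $p$-compact group
topologies on direct sums of $\Q$}, Topology Appl. \textbf{296} (2021), 107653.

\bibitem{BT}
M.~K. Bellini and A.~H. Tomita, \emph{$\mathcal U$-compact group topologies
without convergent sequences on countably cofinal torsion-free Abelian groups},
arXiv:2209.12317.

\bibitem{Be}
A.~R. Bernstein, \emph{A new kind of compactness for topological spaces}, Fund.
Math. \textbf{66} (1970), 185--193.

\bibitem{Ca}
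J.~Cancino-Manr\'{\i}quez, \emph{Every maximal ideal may be Kat\v etov above of
all $F_\sigma$ ideals}, Trans. Amer. Math. Soc. \textbf{375} (2022),
1861--1881.

\bibitem{CZ}
J.~Cancino-Manr\'{\i}quez and J.~Zapletal, \emph{On the Isbell problem},
arXiv:2410.08699.

\bibitem{CG}
D.~Chodounsk\'y and O.~Guzm\'an, \emph{There are no P-points in Silver
extensions}, Israel J. Math. \textbf{232} (2019), 759--773.

\bibitem{CP}
K.~Ciesielski and J.~Pawlikowski, \emph{The Covering Property Axiom, CPA},
Cambridge Tracts in Mathematics, vol.~164, Cambridge University Press, 2004.

\bibitem{CR}
W.~W. Comfort and K.~A. Ross, \emph{Pseudocompactness and uniform continuity in
topological groups}, Pacific J. Math. \textbf{16} (1966), 483--496.

\bibitem{vD}
E.~K. van Douwen, \emph{The product of two countably compact topological
groups}, Trans. Amer. Math. Soc. \textbf{262} (1980), 417--427.

\bibitem{GTW}
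S.~Garc\'{\i}a-Ferreira, A.~H. Tomita, and S.~Watson, \emph{Countably compact
groups from a selective ultrafilter}, Proc. Amer. Math. Soc. \textbf{133}
(2005), 937--943.

\bibitem{GS}
J.~Ginsburg and V.~Saks, \emph{Some applications of ultrafilters in topology},
Pacific J. Math. \textbf{57} (1975), 403--418.

\bibitem{HJ}
A.~Hajnal and I.~Juh\'asz, \emph{A separable normal topological group need not
be Lindel\"of}, General Topology and Appl. \textbf{6} (1976), 199--205.

\bibitem{HK}
P.~Hall and C.~R. Kulatilaka, \emph{A property of locally finite groups}, J.
London Math. Soc. \textbf{39} (1964), 235--239.

\bibitem{HR}
E.~Hewitt and K.~A. Ross, \emph{Abstract Harmonic Analysis, Vol.~I}, Springer,
1963.

\bibitem{HvMRS}
M.~Hru\v s\'ak, J.~van Mill, U.~A. Ramos-Garc\'{\i}a, and S.~Shelah,
\emph{Countably compact groups without non-trivial convergent sequences},
Trans. Amer. Math. Soc. \textbf{374} (2021), 1277--1296.

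\bibitem{KvMM}
K.~Kunen, J.~van Mill, and C.~F. Mills, \emph{On nowhere dense closed
$P$-sets}, Proc. Amer. Math. Soc. \textbf{78} (1980), 119--123.

\bibitem{RST}
V.~O. Rodrigues, P.~J. Szeptycki, and A.~H. Tomita, \emph{Countable compactness
in powers of topological groups and Ramsey theoretic variations of
compactness}, arXiv:2608.08943.

\bibitem{Ru}
W.~Rudin, \emph{Fourier Analysis on Groups}, Interscience, 1962.

\bibitem{Sc}
J.~Schilhan, \emph{Tree forcing and definable maximal independent sets in
hypergraphs}, arXiv:2009.06445.

\bibitem{Sh}
S.~Shelah, \emph{There may be no nowhere dense ultrafilter},
arXiv:math/9611221.

\bibitem{TR}
J.~Trianon Fraga and V.~O. Rodrigues, \emph{The Wallace problem and countably
compact torsion-free Abelian groups in ZFC}, arXiv:2608.17317.

\bibitem{Va}
N.~Th. Varopoulos, \emph{Groups of continuous functions in harmonic analysis},
Acta Math. \textbf{125} (1970), 109--154.

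\bibitem{Ze}
E.~I. Zelmanov, \emph{On periodic compact groups}, Israel J. Math. \textbf{77}
(1992), 83--95.

\end{thebibliography}

\end{document}
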